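\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\usepackage{typearea}
\typearea{12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{{\rm E}}
\newcommand{\F}{{\rm F}}
\newcommand{\dd}{{\rm d}}
\newcommand{\piS}{\pi_{{\rm SVS}}}
\newcommand{\MS}{\hat{M}_{{\rm SVS}}}

\begin{document}

\title{An elementary proof of the inadmissibility of\\ the singular value shrinkage prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized Bayes estimator of a normal mean matrix based on the singular value shrinkage prior.
Matsuda, Komaki and Strawderman deduced its inadmissibility under the Frobenius loss from Brown's theory of admissible estimators.
Here, we give a short direct proof.
Given all columns but one, the prior reduces to Stein's prior on a subspace, and this bounds the shrinkage of the remaining column.
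Stein's identity then shows that subtracting a James--Stein term from that column lowers the risk everywhere.
The same bound yields explicit scalar and column-wise improvements for every sample size.
\end{abstract}

\section{Introduction}
Let $Y \in \mathbb{R}^{n \times p}$ be the mean of $N$ independent observations of an unknown matrix $M$ in standard Gaussian noise, so that the entries $Y_{ai} \sim {\rm N}(M_{ai},N^{-1})$ are independent.
An estimator $\hat{M}$ is evaluated by its risk under the Frobenius loss,
\[
R(M,\hat{M}) = \E_M [\| \hat{M}-M \|_{\F}^2].
\]
It is inadmissible if another estimator has no larger risk at any $M$ and smaller risk at some $M$.
Throughout, we put $k=n-p-1$ and assume $k>0$.

\cite{Efron72} extended the James--Stein estimator to matrices by
\[
\hat{M}_{{\rm EM}} = Y - \frac{k}{N} Y (Y^{\top} Y)^{-1}.
\]
\cite{Matsuda15} extended the prior $\| \mu \|^{2-n}$ of \cite{Stein74} in the same direction.
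Their singular value shrinkage prior is
\begin{align}
\piS(M) = \det (M^{\top} M)^{-k/2}, \label{SVS}
\end{align}
and they proved that its generalized Bayes estimator, the posterior mean $\MS=\E[M \mid Y]$, is minimax.

\citet[Theorem~2.1]{MKS} proved that $\MS$ is nevertheless inadmissible when $p \geq 2$.
They bound the tail of the marginal density from below and apply an integral test of \cite{Brown71}.
The existence of a better estimator thus comes from Brown's theory, which relates admissibility to recurrent diffusions and boundary value problems, and the proof does not exhibit one.
They also proposed priors with extra scalar or column-wise shrinkage, which improve on $\piS$ as $N \to \infty$.
Earlier, \citet[Section~1.6]{BST} had reported an unpublished result of Kubokawa on the inadmissibility of the constant hyperprior for the covariance matrix of the rows of $M$.
That hyperprior induces $\piS$ when $n>2p$.

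In this paper, we prove the theorem of \cite{MKS}, for all $p \geq 2$ and $n \geq p+2$, by writing down a dominating estimator.
The proof uses a factorization of the Gram determinant, a Gaussian integral and integration by parts.
It requires neither Brown's test, nor estimates of the marginal density, nor superharmonicity.

Two ingredients are borrowed.
The first is the treatment of Stein's prior as a scale mixture of normals, which follows \cite{Strawderman71}; see also \cite{shr_book}.
The second is the idea of improving a shrinkage estimator by one more James--Stein term.
\cite{Efron76} applied it to $\hat{M}_{{\rm EM}}$, \cite{Tsukuma07} to other estimators of a mean matrix, and \cite{BrownZhao} to the generalized Bayes estimator for a product of Stein's priors, which is the closest precedent for our argument.
The prior \eqref{SVS} is not a product over columns, and our contribution is to make this idea work for it by conditioning on all columns but one.
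A related observation, that $\piS$ is superharmonic in each column, appears in \citet[Section~2.2]{Matsuda15}.

Section~\ref{sec_inad} contains the proof of inadmissibility.
Sections~\ref{sec_scalar} and \ref{sec_column}, which are not needed for it, derive scalar and column-wise improvements in finite samples.
The Appendix checks that the posterior mean exists.

\section{Inadmissibility by conditioning on columns}\label{sec_inad}
Here, we improve on $\MS$ by changing only its first column.
Since $\piS$ is homogeneous, the rescaling $(Y,M) \mapsto (\sqrt{N} Y, \sqrt{N} M)$ reduces the problem to $N=1$, which we assume in this section.
Let $y$, $\mu$ and $\hat{\mu}$ denote the first columns of $Y$, $M$ and $\MS$, respectively.

We use the identity behind the James--Stein estimator.
It is Gaussian integration by parts for the vector field $x/\| x \|^2$, whose divergence in $\mathbb{R}^d$ is $(d-2)/\| x \|^2$.

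\begin{lemma}\citep{Stein81}\label{lem_stein}
If $x \sim {\rm N}_d(\theta,I_d)$ and $d \geq 3$, then $\E [\| x \|^{-2}]<\infty$ and
\[
\E \left[ \frac{x^{\top}(x-\theta)}{\| x \|^2} \right] = (d-2) \E [\| x \|^{-2}].
\]
\end{lemma}

The Efron--Morris estimator satisfies $Y^{\top} (Y-\hat{M}_{{\rm EM}}) = k I_p$.
The next lemma shows that $\MS$ never shrinks a column by more than this.

\begin{lemma}\label{lem_bound}
For every $Y$,
\[
\| y-\hat{\mu} \|^2 \leq y^{\top} (y-\hat{\mu}) \leq k.
\]
\end{lemma}
\begin{proof}
Write $M=(\mu \ \ W)$, where $W$ has rank $p-1$ outside a null set.
Let $P$ be the orthogonal projection onto the orthogonal complement of the columns of $W$.
Its rank is $n-p+1=k+2$.
Replacing $\mu$ by $P\mu$ is a column operation that preserves the Gram determinant, so
\begin{align}
\det (M^{\top} M) = \det (W^{\top} W) \, \| P \mu \|^2. \label{gram}
\end{align}
By the gamma integral,
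\[
\piS(M) \propto \det (W^{\top} W)^{-k/2} \int_0^{\infty} s^{k/2-1} \exp \left( -\frac{s}{2} \| P \mu \|^2 \right) \dd s.
\]
Regard $s$ as a hyperparameter, and put $\lambda=s/(1+s)$ and $q=\| Py \|^2$.
Given $Y$ and $W$, the posterior density of $(\mu,s)$ is proportional to
\[
s^{k/2-1} \exp \left( -\frac{1}{2} \| \mu-y \|^2 - \frac{s}{2} \| P \mu \|^2 \right).
\]
In $\mu$, this is Gaussian with precision $I_n+sP$ and mean $(I_n+sP)^{-1} y = y-\lambda P y$.
Hence,
\begin{align}
y-\hat{\mu} = \E [\lambda P y \mid Y]. \label{mean}
\end{align}
Since $\det (I_n+sP)=(1+s)^{k+2}$, integrating out $\mu$ leaves a constant multiple of
\[
s^{k/2-1} (1+s)^{-k/2-1} e^{-\lambda q/2} \, \dd s = \lambda^{k/2-1} e^{-\lambda q/2} \, \dd \lambda, \quad 0<\lambda<1.
\]
Integration by parts gives
\[
\int_0^1 \lambda q \cdot \lambda^{k/2-1} e^{-\lambda q/2} \, \dd \lambda = k \int_0^1 \lambda^{k/2-1} e^{-\lambda q/2} \, \dd \lambda - 2 e^{-q/2},
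\]
and so $\E [\lambda q \mid Y,W] \leq k$.
Averaging over $W$ and using \eqref{mean}, we get $y^{\top}(y-\hat{\mu}) = \E [\lambda q \mid Y] \leq k$.
Finally, \eqref{mean} and Jensen's inequality give $\| y-\hat{\mu} \|^2 \leq \E [\lambda^2 q \mid Y] \leq \E [\lambda q \mid Y]$.
\end{proof}

The prior is invariant under permutations of the columns, so Lemma~\ref{lem_bound} holds for every column.
In particular, $\MS-Y$ is bounded and $\MS$ has finite risk.

\begin{theorem}\label{th_inad}
For $\gamma \geq 0$, let $\hat{M}_{\gamma}$ be obtained from $\MS$ by replacing its first column with $\hat{\mu}-\gamma y/\| y \|^2$.
Then, for every $M$,
\begin{align}
R(M,\hat{M}_{\gamma}) - R(M,\MS) \leq \gamma (\gamma-2p+2) \E_M [\| y \|^{-2}]. \label{main}
\end{align}
Therefore, if $p \geq 2$, then $\MS$ is dominated by $\hat{M}_{p-1}$ and is inadmissible under the Frobenius loss.
\end{theorem}
\begin{proof}
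Writing $\hat{\mu}-\mu=(y-\mu)-(y-\hat{\mu})$, we find that the difference of the losses is
\begin{align}
\left\| \hat{\mu}-\frac{\gamma y}{\| y \|^2}-\mu \right\|^2 - \| \hat{\mu}-\mu \|^2 = \frac{\gamma^2 + 2\gamma \, y^{\top}(y-\hat{\mu}) - 2 \gamma \, y^{\top}(y-\mu)}{\| y \|^2}. \label{loss}
\end{align}
By Lemma~\ref{lem_bound} and Lemma~\ref{lem_stein} with $d=n \geq 3$, its expectation is at most
\[
(\gamma^2 + 2\gamma k - 2\gamma (n-2)) \E_M [\| y \|^{-2}].
\]
This is \eqref{main}, because $n-2-k=p-1$.
For $\gamma=p-1 \geq 1$, the bound equals $-(p-1)^2 \E_M [\| y \|^{-2}]<0$.
\end{proof}

The proof also explains the condition $p \geq 2$.
A column lies in $\mathbb{R}^n$, where the James--Stein constant is $n-2$, whereas the prior shrinks it only within a subspace of dimension $n-p+1$, where the constant is $n-p-1$.
The difference $p-1$ is available for further shrinkage.

\section{Finite-sample improvement by scalar shrinkage}\label{sec_scalar}
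Here, we return to general $N$ and apply to $\MS$ the correction that \cite{Efron76} applied to $\hat{M}_{{\rm EM}}$:
\[
\hat{M}_{{\rm S}} = \MS - \frac{\gamma}{N \| Y \|_{\F}^2} Y, \quad \gamma \geq 0.
\]

\begin{theorem}\label{th_scalar}
For every $M$ and $N$,
\begin{align}
N^2 (R(M,\hat{M}_{{\rm S}}) - R(M,\MS)) \leq \gamma (\gamma-2(p^2+p-2)) \E_M [\| Y \|_{\F}^{-2}]. \label{scalar}
\end{align}
Therefore, if $p \geq 2$ and $0<\gamma<2(p^2+p-2)$, then $\hat{M}_{{\rm S}}$ dominates $\MS$ under the Frobenius loss.
\end{theorem}
\begin{proof}
By rescaling, we may take $N=1$.
Summing Lemma~\ref{lem_bound} over the columns gives ${\rm tr} (Y^{\top}(Y-\MS)) \leq pk$.
Now apply \eqref{loss} to the vectorized matrices and use Lemma~\ref{lem_stein} with $d=np$.
The risk difference is at most $(\gamma^2+2\gamma pk-2\gamma(np-2)) \E_M [\| Y \|_{\F}^{-2}]$, and $np-2-pk=p^2+p-2$.
\end{proof}

For smaller $\gamma$, the improvement holds for all linear combinations of the columns at once.
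This is domination under the matrix quadratic loss $(\hat{M}-M)^{\top}(\hat{M}-M)$ in the sense of \cite{Matsuda22}.

\begin{theorem}\label{th_matrix}
Let $p \geq 2$.
For every $M$, $N$ and unit vector $v \in \mathbb{R}^p$,
\[
N^2 \E_M [\| (\hat{M}_{{\rm S}}-M) v \|^2 - \| (\MS-M) v \|^2] \leq \gamma (\gamma-2p+2) \E_M [\| Y \|_{\F}^{-2}].
\]
Therefore, if $0<\gamma<2p-2$, then $\hat{M}_{{\rm S}}$ dominates $\MS$ under the matrix quadratic loss.
\end{theorem}
\begin{proof}
Take $N=1$.
The model and the prior are invariant under $(Y,M) \mapsto (YV,MV)$ for orthogonal $V$, so both estimators are equivariant and we may assume $v=(1,0,\dots,0)^{\top}$.
Put $T=\| Y \|_{\F}^2$.
As in \eqref{loss}, the difference of the losses is
\[
\frac{\gamma^2 \| y \|^2}{T^2} + \frac{2\gamma \, y^{\top}(y-\hat{\mu})}{T} - \frac{2\gamma \, y^{\top}(y-\mu)}{T}.
\]
Integration by parts in $y$, with the other columns fixed, gives
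\[
\E_M \left[ \frac{y^{\top}(y-\mu)}{T} \right] = \E_M \left[ \frac{n}{T} - \frac{2\| y \|^2}{T^2} \right].
\]
By Lemma~\ref{lem_bound}, the risk difference is thus at most $\gamma \E_M [(\gamma+4) \| y \|^2/T^2 - 2(p+1)/T]$.
The claim follows from $\| y \|^2 \leq T$.
\end{proof}

\section{Finite-sample improvement by column-wise shrinkage}\label{sec_column}
Here, we apply the correction of Theorem~\ref{th_inad} to every column $Y_{\cdot i}$:
\[
\hat{M}_{{\rm C}} = \MS - \frac{1}{N} Y \, {\rm diag} \left( \frac{\gamma_1}{\| Y_{\cdot 1} \|^2}, \dots, \frac{\gamma_p}{\| Y_{\cdot p} \|^2} \right), \quad \gamma_1,\dots,\gamma_p \geq 0.
\]

\begin{theorem}\label{th_column}
For every $M$ and $N$,
\begin{align}
N^2 (R(M,\hat{M}_{{\rm C}}) - R(M,\MS)) \leq \sum_{i=1}^p \gamma_i (\gamma_i-2p+2) \E_M [\| Y_{\cdot i} \|^{-2}]. \label{column}
\end{align}
Therefore, if $p \geq 2$ and $0<\gamma_i<2p-2$ for every $i$, then $\hat{M}_{{\rm C}}$ dominates $\MS$ under the Frobenius loss.
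\end{theorem}
\begin{proof}
Rescale to $N=1$.
The Frobenius loss is a sum over the columns, and \eqref{main} applies to each of them.
\end{proof}

With $Y$ replaced by $M$, the bounds \eqref{scalar} and \eqref{column} become the asymptotic risk differences given by \citet[Theorems~3.1 and 4.1]{MKS} for the priors $\piS(M) \| M \|_{\F}^{-\gamma}$ and $\piS(M) \prod_i \| M_{\cdot i} \|^{-\gamma_i}$.
Our estimators are not the posterior means under those priors, and we make no finite-sample claim about the latter.

\appendix

\section{Existence of the posterior mean}
The definition of $\MS$ presupposes that the posterior is proper and has a mean.
This is known \citep{Matsuda15}, and it also follows from \eqref{gram}.
Take $N=1$ and fix $Y$.
There is a constant $C$ such that, for all $M$,
\[
(1+\| M \|_{\F}) \exp ( -\| M-Y \|_{\F}^2/2 ) \leq C \exp ( -\| M \|_{\F}^2/4 ).
\]
By homogeneity of $\piS$, it therefore suffices to show that $\E [\det (Z^{\top} Z)^{-k/2}]<\infty$ for an $n \times p$ matrix $Z$ with independent standard normal entries.
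Repeated use of \eqref{gram} writes $\det (Z^{\top} Z)$ as a product of independent chi-squared variables with $n-p+1,\dots,n$ degrees of freedom.
Each has more than $k$ degrees of freedom, so each has a finite moment of order $-k/2$.

\end{document}
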